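\documentclass[aps,prl,10pt,notitlepage,nofootinbib,onecolumn]{revtex4-1}
\usepackage{amsmath,amssymb,slashed}
\newcommand{\ep}{\epsilon}
\newcommand{\Li}{\mathrm{Li}_2}
\begin{document}

\title{Neutrino Self-interaction in Inclusive Scattering:\\ A Sum Rule for the Running $Z\nu\bar\nu$ Coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A light neutrinophilic scalar $\phi$ gives the $Z\nu\bar\nu$ vertex a form factor, which has been used as a running coupling $g_Z(Q)$ to interpret weak mixing angle measurements. At the same order in its coupling $\lambda$, the scalar can also be radiated invisibly. We obtain the complete $\mathcal O(\lambda^2)$ neutral-current cross section in closed form, for arbitrary $\phi$ mass and any target with a conserved current. A sum rule shows that real emission cancels the entire $Q$ dependence of $g_Z^2(Q)$ at high energy. The cross section at fixed momentum transfer grows instead with the logarithm of the beam energy, with the universal slope $|\lambda|^2/8\pi^2$. The mass singularity in the existing prediction for the Paschos-Wolfenstein ratio disappears, and the ratio runs $3/2$ times as fast as the form factor implies. We resum the leading logarithms and find that they distinguish a real scalar from a complex one.
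\end{abstract}
\maketitle

Neutrinos may interact with each other far more strongly than the Standard Model predicts. This possibility is motivated by cosmological data~\cite{Kreisch} and by sterile neutrino dark matter~\cite{deGouvea}, and is reviewed in Ref.~\cite{review}. Zhang~\cite{Zhang} observed that a light scalar mediator makes the $Z\nu\bar\nu$ coupling depend on the momentum transfer $Q$, and proposed to multiply neutral-current cross sections by $g_Z^2(Q)\propto Q^{|\lambda|^2/8\pi^2}$. Foroughi-Abari, Kelly and Zhang~\cite{FKZ} computed the couplings in a triplet UV completion and applied the one-loop form factor to weak mixing angle measurements. A global electroweak fit followed~\cite{FMVZ}. Virtual and real scalars have been combined in $Z$, $W$, meson and lepton decays~\cite{FKZ,FMVZ,Dev,deLima,muon}. In scattering, scalar emission has been studied as a charged-current signal, numerically and in the collinear approximation~\cite{Berryman,FPF,Bai}. The weak mixing angle predictions of Refs.~\cite{Zhang,FKZ}, however, contain only the virtual correction.

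A neutral-current experiment sees only the target and cannot tell whether a scalar was emitted. In this Letter we calculate the inclusive cross section that it measures. Below the emission threshold we recover the form factor result. Above it, both the rate of running and the scale that controls it change. Derivations are collected in the appendix.

\medskip
\noindent{\bf Virtual and real corrections to the neutrino current.}\\
The interaction and the expansion parameter are
\begin{equation}
\mathcal L=\frac{\lambda}{2}\,\bar\nu^c\nu\,\phi+{\rm h.c.}\ ,\qquad \ep\equiv\frac{|\lambda|^2}{32\pi^2}\ .
\end{equation}
The scalar has mass $m$ and no tree-level coupling to the $Z$ boson. We neglect terms suppressed by powers of the mass $M$ of the UV completion. We consider one flavor. For neutral-current scattering of $\nu_\alpha$ on hadrons, the $\mathcal O(\ep)$ results hold for a general coupling matrix with $|\lambda|^2\to\sum_\beta|\lambda_{\alpha\beta}|^2$, because the tree-level current is flavor blind.

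We take the virtual corrections from Ref.~\cite{Zhang}. They are $g_Z^2(Q)=g_Z^2(0)[1+4\ep I(Q^2/m^2)]$, where
\begin{equation}\label{eq:I}
I(X)=\int_0^1\!dx_1\!\int_0^{1-x_1}\!\!dx_2\;h\!\left(\frac{x_1x_2X}{1-x_1-x_2}\right),\qquad h(D)=\ln(1+D)+\frac{D}{1+D}\ ,
\end{equation}
and, relative to the tree-level couplings $g^0_{Z,W}$,
\begin{equation}\label{eq:kappa}
\kappa_Z\equiv\frac{g_Z^2(0)}{(g_Z^0)^2}=1-\ep\Big(4\ln\frac{M^2}{m^2}+3+2c_Z\Big),\qquad
\kappa_W\equiv\frac{g_W^2}{(g_W^0)^2}=1-\ep\Big(\ln\frac{M^2}{m^2}+c_W\Big).
\end{equation}
All dependence on the UV completion is in $\kappa_{Z,W}$. For the triplet model, Ref.~\cite{FKZ} finds $c_Z=-11/2$ and $c_W=-2$.

The real process is $\nu(p)+Z^*(q)\to\bar\nu(p')+\phi^*(k)$, with $q^2=-Q^2$ and invisible mass $W^2=(p+q)^2$. With the gauge coupling removed, its amplitude is
\begin{equation}\label{eq:amp}
\mathcal M^\mu=\lambda\,\bar u(p')\left[A\,\frac{(\slashed p+\slashed q)\gamma^\mu}{W^2}+\frac{\gamma^\mu(\slashed p-\slashed k)}{\tau}\right]P_L\,u(p)\ ,\qquad \tau=-(p-k)^2 .
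\end{equation}
A conserved current would have $A=-1$. The neutral current has $A=1$, since $\nu$ and $\bar\nu$ carry opposite $Z$ charges. The choice $A=0$ describes the wrong-sign charged-current process $\nu+W^{+*}\to\ell^++\phi^*$ with a massless lepton.

Suppose the target current is conserved, as it is for the coherent vector current of a nucleus and for quarks or electrons of negligible mass. Let $d\sigma^0_\nu$, $d\sigma^0_{\bar\nu}$ and $d\sigma^0_S$ be the Born cross sections of massless left-handed, right-handed and spinless probes with the same coupling. To order $\ep$, and differentially in all target variables,
\begin{equation}\label{eq:master}
d\sigma_\nu(E)=\kappa_Z\int_0^1dz\,\Big[f_\nu\,d\sigma^0_\nu(zE)+f_{\bar\nu}\,d\sigma^0_{\bar\nu}(zE)+f_S\,d\sigma^0_S(zE)\Big].
\end{equation}
For an antineutrino beam, $d\sigma^0_\nu$ and $d\sigma^0_{\bar\nu}$ are interchanged. Equation~\eqref{eq:master} has the form familiar from QED structure functions~\cite{KF}, but involves no collinear approximation. Define
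\begin{equation}
z=\frac{Q^2}{Q^2+W^2},\quad \bar z=1-z,\quad \rho=\frac{zm^2}{Q^2},\quad v_0=\frac{\rho z}{\bar z},\quad v_1=1-\rho,\quad \ell=\ln\frac{v_1}{v_0},
\end{equation}
and $\beta=v_1-v_0=1-m^2/W^2$. The three structure functions are
\begin{align}
f_\nu&=\big[1+4\ep I(Q^2/m^2)\big]\delta(1-z)
+\ep\Big[\frac{(A+\bar z)^2\beta^2}{\bar z}+4(A+\bar z)\rho\,(\beta-v_0\ell)+2\bar z\rho^2\Big(\ell-\frac{\beta}{v_1}\Big)\Big],\nonumber\\
f_{\bar\nu}&=\ep\,\bar z\,\big[2v_1(v_1+2v_0)\ell-6v_1\beta+\beta^2\big],\label{eq:f}\\
f_S&=\ep\Big[\frac{(A+1-2z)^2\beta^2}{z}-8(A+1-2z)\rho\,(v_1\ell-\beta)+8z\rho^2\Big(\frac{\beta}{v_0}-\ell\Big)\Big].\nonumber
\end{align}
The continuum terms are present for $W>m$. For wrong-sign leptons, set $A=0$, drop the delta function and replace $\kappa_Z$ by $\kappa_W$. Right-sign charged-current scattering is only rescaled by $\kappa_W$. The form factor prescription amounts to keeping the delta function alone.

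\medskip
\noindent{\bf Sum rule and cancellation of the $Q$ dependence.}\\
Our central result is that the neutral-current structure functions, summed over invisible masses up to $W_{\max}$, obey
\begin{equation}\label{eq:sum}
\int_{W<W_{\max}}\!dz\,\big(f_\nu+f_{\bar\nu}+f_S\big)=1+4\ep\left(\ln\frac{W_{\max}^2}{m^2}-\frac32\right)
\end{equation}
for every value of $Q/m$. The remainder is of order $\ep\,(Q^2+m^2)/W_{\max}^2$, up to a logarithm. The right-hand side does not contain $Q$, so the continuum cancels the whole function $I(Q^2/m^2)$.

The mechanism is closure, as in Gottfried's sum rule~\cite{Gottfried}. A physical neutrino is a superposition of a bare $\nu$ and a $\bar\nu\phi^*$ pair. Each component has exactly one constituent that couples to the $Z$, with charge $\pm1$. The elastic amplitude depends on the sign and spatial distribution of this charge. The sum over final states depends only on its square.

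For $Q\gg m$ the cancellation can be checked directly from Eq.~\eqref{eq:f}. The three terms in Eq.~\eqref{eq:sum} integrate to $1+3\ep\ln(Q^2/m^2)$, $\ep\ln(Q^2/m^2)$ and $4\ep[\ln(W^2_{\max}/Q^2)-3/2]$. The last logarithm comes from $f_S\to4\ep/z$ at small $z$, which reflects the non-conservation of the neutrino current. A collinear approximation misses it.

To turn the sum rule into a cross section, take an unpolarized target at rest, with the usual structure functions $\mathcal W_{1,2}$. Fix $Q$ and the energy transfer $T$. The lowest probe energy that can produce this recoil is $E_0=(T+\sqrt{T^2+Q^2})/2$. For $E\gg E_0$ and $EQ^2/E_0\gg m^2$,
\begin{equation}\label{eq:HE}
\frac{d\sigma_\nu}{d\sigma_\nu^0}=\kappa_Z\left\{1+4\ep\left[\ln\frac{EQ^2}{E_0m^2}-\frac32-\frac{T}{E_0}+\frac{T^2-Q^2\,\mathcal W_1/\mathcal W_2}{8E_0^2}\right]\right\}.
\end{equation}
The Born cross section $d\sigma^0_\nu/dQ^2dT$ is independent of $E$ in this limit. Therefore
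\begin{equation}\label{eq:slope}
\frac{\partial}{\partial\ln E}\,\ln\frac{d\sigma_\nu}{dQ^2\,dT}\;\longrightarrow\;\frac{|\lambda|^2}{8\pi^2}\ .
\end{equation}
This slope is independent of the target, $\sin^2\theta_W$, the scalar mass and the UV completion.

For a massless target fermion at squared center-of-mass energy $s$, we have $E_0=T$, $Q^2\mathcal W_1=T^2\mathcal W_2$ and $EQ^2/T=s$. Equation~\eqref{eq:HE} becomes
\begin{equation}\label{eq:forward}
\frac{d\sigma_\nu}{d\sigma^0_\nu}=\kappa_Z\left[1+\ep\left(4\ln\frac{s}{m^2}-10\right)\right],\qquad Q^2,\,m^2\ll s\ .
\end{equation}
There is no running with $Q$ and no threshold at $Q\sim m$. For example, take $m=1$~GeV, $Q=2$~GeV and $s=400$~GeV$^2$. The correction in the bracket is about $14\ep$, where the form factor gives $3.1\ep$.

\medskip
\noindent{\bf Running with the collision energy.}\\
For a massless fermion with chiral couplings $g_{L,R}$ and $s\ll M_Z^2$, the total cross section is
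\begin{equation}\label{eq:tot}
\sigma_\nu=\kappa_Z\,\sigma_0\Big[g_L^2\,(1+\ep k_1)+g_R^2\,\big(\tfrac13+\ep k_2\big)\Big],\qquad \sigma_0=\frac{G_F^2s}{\pi}\ .
\end{equation}
Here $G_F$ is the tree-level Fermi constant, and $\sigma_{\bar\nu}$ follows from $g_L\leftrightarrow g_R$. With $r=m^2/s\le1$ and $L=\ln(s/m^2)$,
\begin{align}
k_1&=\frac{28}{9}L-\frac{139}{27}+r\Big(6L+\frac{2\pi^2}{3}-\frac{23}{6}\Big)+r^2\Big(L+10-\frac{2\pi^2}{3}\Big)-\frac{r^3}{54}\ ,\nonumber\\
k_2&=\frac43L-\frac{28}{9}+r\Big(4L+\frac{2\pi^2}{3}-6\Big)+r^2\Big[\Big(14-\frac{4\pi^2}{3}\Big)L+22-16\zeta_3\Big]+r^3\Big(\frac{59}{9}-\frac{2\pi^2}{3}\Big).\label{eq:k}
\end{align}
These expressions are exact in $r$. For $r>1$ only the form factor contributes, so $k_1=4\int_0^1dy\,I(y/r)$ and $k_2=4\int_0^1dy\,(1-y)^2I(y/r)$.

The wrong-sign processes $\nu u\to\ell^+d\,\phi^*$ and $\nu\bar d\to\ell^+\bar u\,\phi^*$ have cross sections $\ep\sigma_0k_1^W$ and $\ep\sigma_0k_2^W$, where for $r\le1$
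\begin{equation}\label{eq:kW}
k_1^W=\frac L9-\frac4{27}+\frac r6-\frac{r^3}{54}\ ,\qquad
k_2^W=\frac L3-\frac{17}{18}+r\Big(L+\frac12\Big)+\frac{r^2}{2}-\frac{r^3}{18}\ .
\end{equation}
Table~\ref{tab} compares the light-scalar limits with the form factor prescription. The latter assigns one logarithmic slope to all observables, whereas the complete slopes differ from one another.

\begin{table}[h]
\caption{Coefficient of $\ep$ in the relative correction for $m^2\ll s$, after removing the constants $\kappa_{Z,W}$. The ratio $R^-$ is defined below.}\label{tab}
\begin{ruledtabular}
\begin{tabular}{lcc}
Observable & Form factor only & Complete\\ \hline
$d\sigma/dQ^2$ for $m^2\ll Q^2\ll s$ & $2\ln(Q^2/m^2)-1$ & $4L-10$\\
$\sigma_\nu$, left-handed target & $2L-3$ & $28L/9-139/27$\\
$\sigma_\nu$, right-handed target & $2L-14/3$ & $4L-28/3$\\
$R^-$ & $2L-13/6$ & $3L-17/4$
\end{tabular}
\end{ruledtabular}
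\end{table}

The constants $\kappa_{Z,W}$ can be traded for decay widths. Let $\gamma_Z$ and $\gamma_W$ be the inclusive widths for $Z\to$ invisible and $W\to\ell\,+$ invisible in the flavor considered, divided by their tree-level values. For $m\ll M_W$, the three-body decays contribute $2\ep[\ln(M_Z^2/m^2)-11/3]$ to $\gamma_Z$~\cite{FKZ} and $\ep[\ln(M_W^2/m^2)-17/6]$ to $\gamma_W$~\cite{FMVZ}. The $Z$ form factor adds $\ep[2\ln(M_Z^2/m^2)-1]$. Thus
\begin{equation}\label{eq:gamma}
\gamma_Z=\kappa_Z\Big[1+\ep\Big(4\ln\frac{M_Z^2}{m^2}-\frac{25}{3}\Big)\Big],\qquad
\gamma_W=\kappa_W\Big[1+\ep\Big(\ln\frac{M_W^2}{m^2}-\frac{17}{6}\Big)\Big].
\end{equation}
The forward ratio~\eqref{eq:forward} is then $\gamma_Z\{1-\ep[4\ln(M_Z^2/s)+5/3]\}$, which is free of both $Q$ and $m$.

For $m^2\ll s\ll M_Z^2$ we can resum the total cross sections. We work to leading-logarithmic accuracy using standard collinear factorization~\cite{GL,AP}, and write $t=\ln\mu^2$. The logarithm in $f_{\bar\nu}$ gives the rate of $\nu\to\bar\nu\phi^*$ per unit $t$ as $2\ep\bar z\,dz$, with total $\ep$. The rate of $\phi\to\bar\nu\bar\nu$ is $\Gamma_{\phi\to\bar\nu\bar\nu}/\pi m=\ep$.

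Let $C_\nu$ and $C_\phi$ be the running $Z$ charges and $C_W$ the running charged-current coupling. Either splitting lowers the total $Z$ charge of the partons by $2C_\nu+C_\phi$, while the charge of a physical state cannot depend on $\mu$. The coupling $C_W$ runs only through the neutrino wave function. Hence
\begin{equation}\label{eq:RG}
\frac{dC_\nu}{dt}=\frac{dC_\phi}{dt}=\ep\,(2C_\nu+C_\phi)\ ,\qquad \frac{dC_W^2}{dt}=\ep\,C_W^2\ ,\qquad\frac{d\ep}{dt}=b\,\ep^2 .
\end{equation}
A complex scalar has no one-loop Yukawa vertex correction, so its three legs give $b=3$. A real scalar has no current, so $C_\phi\equiv0$ and its equation is dropped. In that case $b=8$, from the Yukawa beta function $d\lambda/d\ln\mu=(N+6)\lambda^3/32\pi^2$~\cite{Fei} with $N=2$ for one Majorana fermion. The anomalous dimension $d\ln C_\nu/d\ln\mu=|\lambda|^2/8\pi^2$ at $C_\phi=0$ is twice the slope of the elastic form factor that was exponentiated in Ref.~\cite{Zhang}.

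Born cross sections are proportional to energy, so only the momentum fractions of the partons in the beam are needed. Call them $\Sigma$ for $\nu+\bar\nu$, $V$ for $\nu-\bar\nu$, and $U$ for $\phi^*-\phi$. In $\nu\to\bar\nu\phi^*$ the antineutrino takes one third of the momentum on average. Therefore
\begin{equation}
\frac{d\Sigma}{dt}=\ep\Big[n(1-\Sigma)-\frac23\Sigma\Big],\qquad \frac{dV}{dt}=\ep\Big(U-\frac43V\Big),\qquad\frac{dU}{dt}=\ep\Big(\frac23V-U\Big).
\end{equation}
A complex scalar has $n=1$. A real scalar has $n=2$, and $U\equiv0$ replaces the last equation.

We start from $\Sigma=V=1$, $U=0$ at $\mu=m$, and from $C_\nu=C_W=1$, $C_\phi=0$ at $\mu=M_Z$. The last condition treats $\ep\ln(M^2/M_Z^2)$ as small. With $X=\ep(s)/\ep(M_Z^2)$ and $Y=\ep(m^2)/\ep(s)$, the solutions at $\mu^2=s$ are
\begin{equation}\label{eq:sol}
\begin{array}{l|ccccc}
 & C_\nu & C_\phi & C_W^2 & \Sigma & V\\ \hline
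\text{complex}\ &\ (1+2X)/3\ &\ -2(1-X)/3\ &\ X^{1/3}\ &\ (3+2Y^{5/9})/5\ &\ (2Y^{1/9}+3Y^{2/3})/5\\
\text{real} & X^{1/4} & 0 & X^{1/8} & (3+Y^{1/3})/4 & Y^{1/6}
\end{array}
\end{equation}
Using $\sigma_S^0=\sigma_0(g_L^2+g_R^2)/2$, we obtain
\begin{equation}\label{eq:LL}
\begin{split}
\sigma_\nu+\sigma_{\bar\nu}&=\gamma_Z\sigma_0\,(g_L^2+g_R^2)\Big[\tfrac43C_\nu^2\,\Sigma+C_\phi^2(1-\Sigma)\Big],\\
\sigma_\nu-\sigma_{\bar\nu}&=\gamma_Z\sigma_0\,(g_L^2-g_R^2)\,\tfrac23C_\nu^2\,V .
\end{split}
\end{equation}
To first order, the logarithmic slopes of the two corrections in $s$ are $(4-\frac23)\ep$ and $(4-\frac43)\ep$. They match the coefficients $\frac{10}3$ and $\frac83$ of $L$ in $\frac34(k_1+k_2)$ and $\frac32(k_1-k_2)$.

\medskip
\noindent{\bf Consequences for $\sin^2\theta_W$ measurements.}\\
We now revisit the three processes considered in Ref.~\cite{Zhang}.

{\it Neutrino DIS. }
The Paschos-Wolfenstein ratio~\cite{PW} is $R^-=(\sigma^{\rm NC}_\nu-\sigma^{\rm NC}_{\bar\nu})/(\sigma^{\rm CC}_\nu-\sigma^{\rm CC}_{\bar\nu})$. We count a muon of either sign as a charged-current event, as a selection by event length does~\cite{NuTeV}. In the parton model, for an isoscalar target with a symmetric sea, only valence quarks contribute. The numerator is proportional to $\frac23+\ep(k_1-k_2)$ and the denominator to $\frac23+\ep(k_1^W-k_2^W)$. This gives
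\begin{equation}\label{eq:PW}
R^-=\Big(\frac12-\sin^2\theta_W\Big)\frac{\kappa_Z}{\kappa_W}\Big[1+\frac32\,\ep\,\big\langle k_1-k_2-k_1^W+k_2^W\big\rangle\Big],
\end{equation}
where the average over the partonic $s$ is weighted by the valence momentum distribution. For $m^2\ll s$ the bracket is $1+\ep(3\langle L\rangle-17/4)$. With Eq.~\eqref{eq:gamma},
\begin{equation}\label{eq:PW2}
R^-=\Big(\frac12-\sin^2\theta_W\Big)\frac{\gamma_Z}{\gamma_W}\left[1-\ep\left(3\Big\langle\ln\frac{M_Z^2}{s}\Big\rangle+\ln\frac{M_Z^2}{M_W^2}-\frac54\right)\right].
\end{equation}
The scalar mass, the heavy scale and the constants $c_{Z,W}$ have all dropped out of this relation.

In the triplet model, the factor multiplying $\frac12-\sin^2\theta_W$ is $1-\ep[3\langle\ln(M^2/s)\rangle-7/4]$. Averaging the prescription of Ref.~\cite{FKZ} over the same events gives $1-\ep[2\langle\ln(M^2/s)\rangle+\ln(M^2/m^2)-23/6]$, which diverges as $m\to0$.

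The mass singularity also cancels to all orders in the leading logarithms, since the numerator and denominator of $R^-$ are both proportional to $V$. What remains is $C_\nu^2/C_W^2$. With $\Delta=\ep(M_Z^2)\ln(M_Z^2/s)$, the bracket in Eq.~\eqref{eq:PW2} resums to
\begin{equation}
(1+8\Delta)^{-3/8}\quad\text{(real $\phi$)},\qquad\qquad (1+\Delta)^2(1+3\Delta)^{-5/3}\quad\text{(complex $\phi$)}.
\end{equation}

Equation~\eqref{eq:slope} offers a way to separate self-interaction from the weak mixing angle with a single target. At fixed hadronic kinematics and small inelasticity, the ratio of neutral-current to right-sign charged-current events rises as $1+(|\lambda|^2/8\pi^2)\ln E$. The flux cancels in this ratio, and no change in $\sin^2\theta_W(Q)$ can produce such a rise.

{\it CE$\nu$NS. }
For a heavy spinless nucleus, $T\ll Q$ and $\mathcal W_1=0$. Scalar emission requires $Q(2E-Q)>m^2$, and hence $E>m$. If this fails, the form factor is the complete answer. For $Q\ll E$ and $m^2\ll EQ$, Eq.~\eqref{eq:HE} gives the factor $\kappa_Z\{1+4\ep[\ln(2EQ/m^2)-3/2]\}$. Here $Q$ enters only through the kinematic limit $W_{\max}^2\simeq2EQ$. Two experiments with equal recoil and different beam energies would extract different values of $\sin^2\theta_W$.

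{\it $\nu_\mu(\bar\nu_\mu)$--electron scattering. }
For $E\gg m_e$, Eq.~\eqref{eq:tot} applies with $s=2m_eE$, $g_L=\sin^2\theta_W-\frac12$ and $g_R=\sin^2\theta_W$. The beam asymmetry is
\begin{equation}
\frac{\sigma_\nu-\sigma_{\bar\nu}}{\sigma_\nu+\sigma_{\bar\nu}}=\frac{g_L^2-g_R^2}{2(g_L^2+g_R^2)}\Big[1+\frac34\ep\,(k_1-3k_2)\Big].
\end{equation}
For a light scalar the bracket tends to $1-\ep(2L/3-113/36)$. Comparing the two beams thus removes $\kappa_Z$ but leaves a logarithm, which comes from the antineutrino content of the neutrino. At GeV beam energies, emission is open only for $m$ below a few tens of MeV.

\medskip
\noindent{\bf Conclusion.}\\
We have completed the $\mathcal O(\lambda^2)$ prediction for neutrino scattering in the presence of a neutrinophilic scalar. When the invisible final state can be much heavier than $Q$ and $m$, real emission cancels the momentum-transfer dependence of the $Z\nu\bar\nu$ coupling, and the cross section runs with the available invisible mass. The sum rule behind this is established at order $\lambda^2$. Beyond that order we have obtained the leading logarithms of total cross sections.

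The results matter most for DIS with GeV-scale mediators, where emission is open. Their size scales as $|\lambda|^2$: at $s=40$~GeV$^2$ the bracket in Eq.~\eqref{eq:PW2} is $1-0.048|\lambda|^2$. The electroweak fit of Ref.~\cite{FMVZ} requires $|\lambda|\lesssim0.2$ for a flavor-universal sub-GeV scalar, which limits the effects in that case to the per-mille level. We have not refitted any data. Equations~\eqref{eq:master} and~\eqref{eq:f} provide the differential input for a fit with experimental cuts.

\appendix
\section{Appendix}

{\it Structure functions. }
A conserved target current probes only polarizations orthogonal to $q$. Work in the rest frame of $p+q$, with $\vec p$ along the third axis. A basis is given by the transverse vectors $e_\pm$, with $J_3=\pm1$, and by $e_0=(2zp+q)/Q$. Integration over the azimuth of $\vec p\,'$ makes the neutrino tensor $L^{\mu\nu}$ diagonal in this basis.

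Let $\theta$ be the polar angle of $\vec p\,'$ and $w=\cos^2(\theta/2)$. The two-body kinematics are
\begin{equation}
v\equiv\frac{\tau}{2p\cdot q}=v_0+\beta w\ ,\qquad d\Phi_2=\frac{dv}{8\pi}\ ,\qquad 4p^0p'^0=\frac{\beta Q^2}{z}\ .
\end{equation}
In two-component form, $u(p)=\sqrt{2p^0}\,(0,1)^T$ and $\bar u(p')=\sqrt{2p'^0}\,(\sqrt w,\sqrt{1-w})$, and
\begin{equation}
(\slashed p-\slashed k)\,u(p)=\sqrt{2p^0}\;W\,\big(\beta\sqrt{w(1-w)},\,-v-\rho\big)^T .
\end{equation}
The matrices $\slashed e_\pm$ act as $\sqrt2\sigma_\pm$ on $u(p)$ and as $-\sqrt2\sigma_\pm$ on the last spinor, where $\sigma_\pm=(\sigma_1\pm i\sigma_2)/2$. For $e_0$ we use $q\cdot\mathcal M=\lambda(1+A)\bar uu$ and $p\cdot\mathcal M=-\lambda(1+\rho/v)\bar uu$. The results are
\begin{align}
|e_+\!\cdot\mathcal M|^2&=|\lambda|^2\,\frac{2(v-v_0)}{\bar z}\Big[A+\bar z\Big(1+\frac\rho v\Big)\Big]^2,\nonumber\\
|e_-\!\cdot\mathcal M|^2&=|\lambda|^2\,\frac{2\bar z\,(v-v_0)(v_1-v)^2}{v^2}\ ,\label{eq:hel}\\
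|e_0\cdot\mathcal M|^2&=|\lambda|^2\,\frac{v_1-v}{z}\Big[A+1-2z\Big(1+\frac\rho v\Big)\Big]^2.\nonumber
\end{align}

Now consider a Born probe of momentum $\xi p$. A left-handed probe absorbs only $e_+$ and a right-handed one only $e_-$, each with squared amplitude $2Q^2$. A spinless probe absorbs only $e_0$, with squared amplitude $Q^2$. The one-body phase space times the relative flux factor is $2\pi\delta\big((\xi p+q)^2\big)/\xi=2\pi\delta(\xi-z)/Q^2$. Equation~\eqref{eq:master} therefore reproduces the full tensor if its diagonal entries are $4\pi(f_\nu,f_{\bar\nu},f_S/2)$. For the continuum this means
\begin{equation}\label{eq:fint}
\big(f_\nu,\ f_{\bar\nu},\ \tfrac12f_S\big)=\frac1{32\pi^2}\int_{v_0}^{v_1}dv\,\big(|e_+\!\cdot\mathcal M|^2,\ |e_-\!\cdot\mathcal M|^2,\ |e_0\cdot\mathcal M|^2\big).
\end{equation}
The integrals are elementary and give Eq.~\eqref{eq:f}.

{\it Sum rule. }
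Choose a null vector $n$ with $n\cdot q=0$. Completeness of the polarization basis gives $|n\cdot e_\pm|^2=\frac12(n\cdot e_0)^2=2z^2(n\cdot p)^2/Q^2$. Since $|dz|=z^2dW^2/Q^2$, the continuum satisfies
\begin{equation}
(f_\nu+f_{\bar\nu}+f_S)\,|dz|=\frac{dW^2}{2\pi}\int d\Phi_2\,\frac{|n\cdot\mathcal M|^2}{(2n\cdot p)^2}\ .
\end{equation}
Use light-front variables with $p^+=n\cdot p$ and $\mathbf p_\perp=0$, so that $\mathbf q_\perp^2=Q^2$. Put $x=p'^+/p^+$, $\bar x=1-x$ and $\mathbf p'_\perp=x\mathbf q_\perp+\mathbf K$. Then
\begin{equation}
W^2=\frac{\mathbf K^2+xm^2}{x\bar x},\qquad \tau=\frac{(\mathbf K-\bar x\mathbf q_\perp)^2+xm^2}{\bar x},\qquad \frac{dW^2\,d\Phi_2}{2\pi}=\frac{dx\,d^2K}{16\pi^3x\bar x}\ .
\end{equation}
Because $\slashed n^2=0$, the propagator numerators in $n\cdot\mathcal M$ can be put on shell by adding multiples of $n$. The spinor products~\cite{LB} are $\bar u(a)\slashed nu(b)=2\sqrt{a^+b^+}$ and, for a helicity flip, $\bar u(a)u(b)=\sqrt{a^+b^+}\,(a_\perp/a^+-b_\perp/b^+)$ up to a common phase, with transverse vectors written as complex numbers. For $A=1$ they give
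\begin{equation}
\frac{|n\cdot\mathcal M|^2}{(2n\cdot p)^2}=|\lambda|^2x\bar x^2\,|\psi+\psi'|^2,\qquad \psi(\mathbf K)=\frac{\mathbf K}{\mathbf K^2+xm^2},\qquad\psi'=\psi(\mathbf K-\bar x\mathbf q_\perp).
\end{equation}
The continuum contribution to Eq.~\eqref{eq:sum} is thus
\begin{equation}\label{eq:R}
\frac{2\ep}{\pi}\int_0^1dx\,\bar x\int_{W<W_{\max}}\!d^2K\,|\psi+\psi'|^2 .
\end{equation}

The elastic term can be written with the same functions. Combining denominators with a Feynman parameter $\alpha$ gives
\begin{equation}
\int\frac{d^2K}{\pi}\,|\psi-\psi'|^2=2\int_0^1d\alpha\;h\!\left(\frac{\alpha(1-\alpha)\bar x^2Q^2}{xm^2}\right).
\end{equation}
Setting $x_1=\alpha\bar x$ and $x_2=(1-\alpha)\bar x$ in Eq.~\eqref{eq:I}, we find
\begin{equation}\label{eq:V}
4\ep I(Q^2/m^2)=\frac{2\ep}{\pi}\int_0^1dx\,\bar x\int d^2K\,|\psi-\psi'|^2 .
\end{equation}
This integral converges, so restricting it to $W<W_{\max}$ makes no difference as $W_{\max}\to\infty$. The sum of Eqs.~\eqref{eq:R} and~\eqref{eq:V} then has the integrand
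\begin{equation}
|\psi+\psi'|^2+|\psi-\psi'|^2=4|\psi|^2+2\big(|\psi'|^2-|\psi|^2\big).
\end{equation}
The last term is absolutely integrable: it falls as $|\mathbf K|^{-3}$, and the $\mathbf K$ integral of its modulus grows only logarithmically as $x\to0$. It integrates to zero, because a shift of a logarithmically divergent integral leaves no surface term. The first term is independent of $Q$ and gives
\begin{equation}
8\ep\int_{m^2}^{W^2_{\max}}\!dW^2\int_{m^2/W^2}^1\!d\bar x\,\frac{\bar xW^2-m^2}{W^4}=4\ep\int_{m^2}^{W_{\max}^2}\frac{dW^2}{W^2}\,\beta^2\;\to\;4\ep\Big(\ln\frac{W_{\max}^2}{m^2}-\frac32\Big).
\end{equation}
This proves Eq.~\eqref{eq:sum}. By Eq.~\eqref{eq:f}, the integrand per unit $W^2$ differs from $4\ep/W^2$ by $\mathcal O[\ep(Q^2+m^2)\ell/W^4]$ at large $W$, which gives the stated remainder.

To obtain Eq.~\eqref{eq:HE}, normalize each Born cross section $d\sigma^0/dQ^2dT$ at probe energy $E'=zE$ to their common limit at $E'\to\infty$. All three vanish for $E'<E_0$ and equal $1+\mathcal O(E_0/E')$ above. Replacing them by step functions gives the sum rule with $W_{\max}^2\simeq EQ^2/E_0$. The functions $f_\nu$, $f_{\bar\nu}$ and $f_S-4\ep/z$ are integrable at $z=0$, so as $E\to\infty$ only the term $4\ep/z$ is sensitive to this replacement. The exact spinless weight is $[(2E'-T)^2-Q^2\mathcal W_1/\mathcal W_2]/4E'^2$. The correction is therefore
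\begin{equation}
4\ep\int_{E_0}^\infty\frac{dE'}{E'}\left[-\frac{T}{E'}+\frac{T^2-Q^2\mathcal W_1/\mathcal W_2}{4E'^2}\right],
\end{equation}
which yields the last two terms of Eq.~\eqref{eq:HE}.

{\it Total cross sections. }
We first put $I$ in closed form. Insert $h(D)=\int\frac{dj}{2\pi i}D^j\frac{\pi(1+j)}{j\sin\pi j}$, with $0<{\rm Re}\,j<1$, in Eq.~\eqref{eq:I}. The $x_{1,2}$ integral equals $\Gamma(1+j)^2\Gamma(1-j)/\Gamma(3+j)$. The inverse Mellin transform of $\pi^2/\sin^2\pi j$ is $X\ln X/(X-1)$, so
\begin{equation}\label{eq:Iclosed}
\begin{split}
I(X)&=\int\frac{dj}{2\pi i}\frac{\pi^2X^j}{(2+j)\sin^2\pi j}=\frac1{X^2}\int_0^Xdu\,\frac{u^2\ln u}{u-1}\\
&=\frac{\ln X}2-\frac14+\frac{\ln X-1}{X}+\frac{\pi^2/6-\Li(1-X)}{X^2}\ .
\end{split}
\end{equation}
Exchanging the order of integration gives $\int_0^1dX\,X^iI(X)=\frac14,\ 2\zeta_3-\frac94,\ \frac19$ for $i=0,1,2$.

For a massless target, let $\eta=2p\cdot q/s$ and $\bar\eta=1-\eta$, so that $Q^2=z\eta s$ and $\rho=r/\eta$. On a left-handed target, the Born cross sections $d\sigma^0/dQ^2$ of the probes $\nu,\bar\nu,S$ are in the ratio $1:\bar\eta^2:\bar\eta$. On a right-handed target the first two are interchanged. With $F_i(\rho)=\int dz\,zf_i$ at fixed $\rho$,
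\begin{equation}\label{eq:kint}
1+\ep k_1=\int_0^1\!d\eta\,\big(F_\nu+\bar\eta^2F_{\bar\nu}+\bar\eta F_S\big),\qquad
\frac13+\ep k_2=\int_0^1\!d\eta\,\big(\bar\eta^2F_\nu+F_{\bar\nu}+\bar\eta F_S\big).
\end{equation}
The same integrals with $A=0$ and no elastic term give $\ep k_{1,2}^W$.

To find $F_i$, set $\omega=v+\rho$ and $z_m=1-\rho/\omega$ in Eq.~\eqref{eq:fint}. The region becomes $\rho<\omega<1$, $0<z<z_m$, with $v-v_0=\omega(z_m-z)/\bar z$, $v_1-v=1-\omega$ and $1+\rho/v=1/z_m$. Writing $\Lambda=\ln(1/\rho)$, the continuum parts are
\begin{align}
F_\nu/\ep&=A^2G+A\big[(1-\rho)(1+7\rho)-4\rho\Lambda+4\rho^2\Li(1-1/\rho)\big]+\tfrac16(1-\rho)^2,\nonumber\\
F_{\bar\nu}/\ep&=\tfrac13G\ ,\qquad F_S/\ep=\big(A^2+\tfrac13\big)H\ ,
\end{align}
where $G=(1+2\rho)\Lambda-\frac52+2\rho+\frac12\rho^2$ and $H=1-\rho^2-2\rho\Lambda$. For $A=1$ the dilogarithm cancels against the one in the elastic term $1+4\ep I(1/\rho)$. The sum is $F_\nu=1+\ep J$, with $J=4I(1/\rho)$ for $\rho>1$ and
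\begin{equation}
J=(3+2\rho)\Lambda-\frac73+\frac{11}{3}\rho+\frac{2\pi^2-19}{3}\rho^2\qquad(\rho<1).
\end{equation}
The remaining integrals are
\begin{align}
\textstyle\int_0^1d\eta\,J&=3L-\tfrac{16}3+r\big(L^2+\tfrac{11}3L+\tfrac{2\pi^2}3\big)+\tfrac{19-2\pi^2}{3}r^2,\nonumber\\
\textstyle\int_0^1d\eta\,\bar\eta^2J&=L-\tfrac{47}{18}+r\big(L^2+\tfrac23L+\tfrac{2\pi^2}3-2\big)+r^2\big(\tfrac{38-4\pi^2}3L+\tfrac{35}2-16\zeta_3\big)+r^3\big(\tfrac{59}9-\tfrac{2\pi^2}3\big),\nonumber\\
\textstyle\int_r^1d\eta\,G&=L-\tfrac72+r(L^2+2L+4)-\tfrac12r^2,\nonumber\\
\textstyle\int_r^1d\eta\,\bar\eta^2G&=\tfrac13L-\tfrac{13}9+r\big(L^2-L+\tfrac92\big)-r^2(L+3)-\tfrac1{18}r^3,\\
\textstyle\int_r^1d\eta\,\bar\eta H&=\tfrac12-r(L^2-2L+4)+r^2\big(L+\tfrac72\big),\nonumber\\
\textstyle\int_r^1d\eta\,(1-\rho)^2&=1-2rL-r^2,\nonumber\\
\textstyle\int_r^1d\eta\,\bar\eta^2(1-\rho)^2&=\tfrac13+r(3-2L)-r^2(3+2L)-\tfrac13r^3.\nonumber
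\end{align}
Inserting them in Eq.~\eqref{eq:kint} gives Eqs.~\eqref{eq:k} and~\eqref{eq:kW}.

There are two further checks. First, at $r=1$ Eq.~\eqref{eq:k} gives $k_1=1$ and $k_2=175/9-16\zeta_3$. These values, and the first two derivatives in $s$, agree with the purely elastic expressions below threshold. Second, $k_2^W$ can be computed without structure functions. Write $k=\alpha p+\xi l+k_T$, where $l$ is the target momentum. After a Fierz rearrangement, the squared amplitude is $|\lambda|^2(p+l-k)^2\,\mathbf k_T^2/(s\tau^2)$ times the Born one for $\nu d\to\ell^-u$. Hence
\begin{equation}
k_2^W=2\int_r^1d\xi\int_{r/\xi}^{1+r-\xi}\!d\alpha\,\frac{(1+r-\alpha-\xi)(\alpha\xi-r)}{(\xi-r)^2}=\frac13\int_r^1d\xi\,\frac{(1-\xi)^3(\xi-r)}{\xi^2}\ ,
\end{equation}
which reproduces Eq.~\eqref{eq:kW} for all $r\le1$.

\end{document}
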